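\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Summing the Spatial Logarithms of Nonlinear Sigma Models on de Sitter}

\vskip 1cm

ABSTRACT
\end{center}
Loop corrections to the potential of a source on de Sitter background contain large logarithms of both the scale factor and the distance. In nonlinear sigma models these have been computed at one loop, and the spatial ones have been attributed to a variant of the renormalization group. We derive the leading logarithms of both kinds at every order of renormalized perturbation theory, for any field space metric and to all orders in the sources. They are generated by diffusion on field space, with a drift set by the energy inside the observer's horizon. For a single source all the subleading logarithms factorize as well. The result corrects the published 1-loop exchange potentials, as we confirm by an independent computation, and it rules out the renormalization group prescription for summing them. On a compact field space the summed potential saturates: the field at the source reaches a Boltzmann distribution at temperature $H/2\pi$, and its imprint decays as a power of the physical distance.

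\section{Introduction}

A charge in curved spacetime feels its own past, because the retarded Green's function has a ``tail'' inside the light cone \cite{DB}. Burko, Harte and Poisson found an extreme case on de Sitter background, where the tail never decays and a scalar charge loses mass at a constant rate \cite{BHP}. We write this geometry, the number of e-foldings and the physical position as
\begin{equation}
ds^2 = a^2\bigl[-d\eta^2 + d\vec{x}\cdot d\vec{x}\,\bigr] , \quad
a = -\frac1{H\eta} = e^{Ht} , \quad N \equiv \ln(a) , \quad \vec{X} \equiv a\vec{x} .
\end{equation}
The Wightman and retarded functions of a massless, minimally coupled scalar are
\begin{align}
W(x;x') &= \frac1{4\pi^2}\Bigl\{\frac1{aa'\Delta x^2} - \frac{H^2}{2}\ln\Bigl[\frac14 H^2\Delta x^2\Bigr]\Bigr\} , \label{W}\\
G_{\rm ret}(x;x') &= -\frac1{4\pi}\Bigl\{\frac{\delta(\Delta\eta-\Delta r)}{aa'\Delta r} + H^2\theta(\Delta\eta-\Delta r)\Bigr\} , \label{Gret}
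\end{align}
where $\Delta\eta=\eta-\eta'$, $\Delta r=|\vec{x}-\vec{x}'|$ and $\Delta x^2=\Delta r^2-(\Delta\eta-i\epsilon)^2$. The tails produce two kinds of large logarithms. The coincidence limit of (\ref{W}) grows like $H^2\ln(a)/4\pi^2$. And a charge $K$, present since $a=1$, has the potential \cite{ARS,GMPW}
\begin{equation}
P_0 = \frac{KH}{4\pi}\ln(Hr) \label{P0}
\end{equation}
at co-moving distances $1/a\ll Hr\ll1$. Interactions multiply these logarithms together until perturbation theory fails.

Without localized sources the remedy is well known. Starobinsky's stochastic formalism \cite{S,SY} sums the leading powers of $\ln(a)$ in scalar potential models \cite{TW}, and its corrections have been studied systematically \cite{Sub,Mir}. Kitamoto extended it to nonlinear sigma models \cite{Kit}. Response functions of the homogeneous stochastic process have also been analyzed \cite{MS}.

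Spatial logarithms have been treated differently. Miao, Tsamis and Woodard \cite{MTW} computed 1-loop mode functions and exchange potentials in two sigma models, chosen because their derivative interactions resemble those of gravity. They explained the factors of $\ln(a)$ in these quantities stochastically. They explained the factors of $\ln(Hr)$ by replacing $\mu\,\partial/\partial\mu$ with $r\,\partial/\partial r$ in a Callan-Symanzik equation. The beta function needed to continue this to all orders was found in \cite{WY}, and a model with curved field space was treated in \cite{LWY}. The combined method has since been carried over to gravity \cite{MTW2,MTW3}. To our knowledge its treatment of $\ln(Hr)$ has been neither derived nor tested beyond one loop, and the response has only been studied at linear order in the source.

Our aim is to derive both kinds of logarithms at all orders. Let $E(N,\phi)$ be the potential energy which the sources inside an observer's horizon would have at time $N$ if the field had the constant value $\phi$. We will show that the leading logarithms of any function $f$ of the observed field are
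\begin{equation}
\langle f\rangle \longrightarrow \sum_{\ell=0}^{\infty}\ \int\limits_{0<N_1<\dots<N_\ell<N}\!\!\!\! dN_1\cdots dN_\ell\; L(N_1)\cdots L(N_\ell)\, f\Bigl\vert_{\phi=0} , \label{main}
\end{equation}
\begin{equation}
L(N) \equiv \frac{\lambda^2H^2}{8\pi^2}\Bigl[\nabla^2 - \frac{2\pi}{H}\,\nabla E(N,\phi)\cdot\nabla\Bigr] . \label{L}
\end{equation}
Here $\lambda$ is the coupling constant and $\nabla$ is the covariant derivative on field space. The spatial logarithm enters because a source at distance $r$ leaves the observer's horizon at $N=-\ln(Hr)$.

For a homogeneous system (\ref{L}) is the known generator \cite{SY,Kit}, whose thermal interpretation was developed by Rigopoulos \cite{Rig}. The idea that the short memory of a single horizon volume makes the evolution Markovian is Mirbabayi's \cite{Mir}. Our contribution is the extension to sources which depend on space and time, with a derivation whose error bound is uniform in their positions, and the exchange potentials which follow.

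Section 2 defines the models and states what we use from renormalization theory. Section 3 computes exchange potentials directly, which provides data for testing (\ref{main}). Section 4 derives (\ref{main}) and treats the subleading logarithms. Section 5 evaluates the sums, and section 6 discusses their implications.

\section{Sigma Models with Sources}

This section fixes the setting. We give the general model, then the examples from the literature, and finally the properties of renormalized perturbation theory on which section 4 rests.

\subsection{The General Model}

We use dimensionless fields $\phi^i$ with Lagrangian
\begin{equation}
\mathcal{L} = -\frac1{2\lambda^2}G_{ij}(\phi)\,\partial_\mu\phi^i\partial_\nu\phi^j g^{\mu\nu}\sqrt{-g} - \sum_\alpha\rho_\alpha(x)\,U_\alpha(\phi)\sqrt{-g} . \label{Lag}
\end{equation}
The sum is finite. The functions $G_{ij}$ and $U_\alpha$ are smooth, with $G_{ij}(0)=\delta_{ij}$ and $U_\alpha(0)=0$. The interaction $\mathcal{L}_{\rm int}$ is everything except the kinetic term with metric $\delta_{ij}$. The field equation is
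\begin{equation}
\Box\phi^i + \Gamma^i_{jk}\,g^{\mu\nu}\partial_\mu\phi^j\partial_\nu\phi^k = \lambda^2\sum_\alpha\rho_\alpha\nabla^iU_\alpha . \label{eom}
\end{equation}

The observer is at $\vec{x}=0$, so the energy in (\ref{L}) is
\begin{equation}
E(N,\phi) = \sum_\alpha U_\alpha(\phi)\int_{|\vec{X}|<1/H}\! d^3X\,\rho_\alpha(N,\vec{X}) . \label{E}
\end{equation}
We assume that $\rho_\alpha(N,\vec{X})$ is smooth, and that it and each of its derivatives are bounded for $N\geq-1$ and $|\vec{X}|\leq2/H$. A constant density gives an ordinary scalar potential. A particle at co-moving position $\vec{r}$ has $\rho=\varrho(\vec{X}-a\vec{r}\,)$, where $\varrho$ is a fixed smooth profile of unit integral and radius less than $1/H$. Its bounds are independent of $\vec{r}$, because it vanishes in the stated region once $aHr>3$.

The interaction is switched on smoothly during $-1<N<0$. Before then the fields are in a Gaussian state of zero mean whose 2-point function is $\lambda^2\delta^{ij}$ times the sum of $W$ and a smooth function. Bunch-Davies vacuum with an infrared modification is an example. By $\langle f\rangle$ we mean the expectation value of an operator $O$ which averages $f(\phi)$ with a fixed smooth weight of unit integral, supported in $|N'-N|<1$ and $|\vec{X}|<1/H$.

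We expand in $\lambda^2$ with $G_{ij}$, $U_\alpha$ and $f$ held fixed. A charge $K$ coupled to the field $g(\phi)/\lambda$ has $U=Kg/\lambda$, so this expansion sums powers of the charge together with loops. The exchange potential $P$ is the part of $\langle f\rangle/\lambda$ which is linear in $K$. For $Hr\leq1$ we define
\begin{equation}
N_* \equiv \min\{N,-\ln(Hr)\} , \qquad (s,s',s_*) \equiv \frac{\lambda^2H^2}{8\pi^2}\,(N,N',N_*) .
\end{equation}

\subsection{Examples}

The single field model of \cite{MTW} has $\phi=\lambda\Phi$ and $G=(1+\frac12\lambda\Phi)^2$. We also consider the two field models with $\phi^i=(\lambda A,\lambda B)$ and
\begin{equation}
\lambda^{-2}G_{ij}\,d\phi^id\phi^j = dA^2 + \Bigl(1+\frac{\lambda A}{2\nu}\Bigr)^{2\nu}dB^2 . \label{AB}
\end{equation}
The case $\nu=1$ is that of \cite{MTW,WY}, and $\nu=2$ is that of \cite{LWY}. Tseytlin observed that $\nu=1$ is the flat plane in polar coordinates \cite{LWY}. Hence both models of \cite{MTW} can be written in terms of free fields $\Psi$:
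\begin{align}
\Phi &= \Psi - \tfrac14\lambda\Psi^2 + \tfrac18\lambda^2\Psi^3 + \dots , \nonumber\\
A &= \Psi_1 + \tfrac14\lambda\Psi_2^2 - \tfrac18\lambda^2\Psi_1\Psi_2^2 + \dots , \label{free}\\
B &= \Psi_2 - \tfrac12\lambda\Psi_1\Psi_2 + \tfrac14\lambda^2\Psi_1^2\Psi_2 - \tfrac1{12}\lambda^2\Psi_2^3 + \dots \nonumber
\end{align}

\subsection{Renormalized Perturbation Theory}

Let $V$ be the integral of a polynomial in $\phi$ and its derivatives, with smooth coefficient functions of compact support. The renormalized time-ordered exponential $S(V)$ of $iV$ has been constructed to all orders on any globally hyperbolic spacetime, whether or not $V$ is power-counting renormalizable \cite{BF,HW}. We use four of its properties.
\begin{itemize}
\item[(a)] Each order of $S(V)$ is a finite sum of terms $\int t(z_1,\dots,z_m):\!\phi(z_1)\cdots\phi(z_m)\!:$, normal ordered with respect to $\lambda^2\delta^{ij}W$. The kernel $t$ is a distribution of compact support which depends continuously on the coefficient functions. Its wave front set contains no $m$-tuple of covectors lying all in the closed future cone, or all in the closed past cone. Such operators form an algebra under Wick's theorem.
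\item[(b)] $S(V)$ is covariant under isometries.
\item[(c)] If the support of $V''$ does not meet the causal past of the support of $V$, then
\begin{equation}
S(V''+V'+V) = S(V''+V')\,S(V')^{-1}S(V'+V) . \label{causal}
\end{equation}
It follows that the Heisenberg operator
\begin{equation}
O_V \equiv -i\frac{\partial}{\partial z}\,S(V)^{-1}S(V+zO)\Bigl\vert_{z=0} \label{Heis}
\end{equation}
depends only on the interaction in the past of $O$.
\item[(d)] $O_V$ has a loop expansion \cite{DF}. For us this means that it contains no negative powers of $\lambda^2$, and that its order $\lambda^0$ term is $O$ evaluated on the retarded solution of the classical field equation.
\end{itemize}

Renormalization schemes differ by finite, local, covariant counterterms \cite{HW}. The only one which will matter is a 1-loop scalar potential. We fix it as in dimensional regularization, where a canonically normalized free field with 2-point function $W$ has \cite{MTW}
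\begin{equation}
\langle\Psi^2\rangle = \frac{H^2N}{4\pi^2}+{\rm const} , \qquad
\langle g^{\mu\nu}\partial_\mu\Psi\partial_\nu\Psi\rangle = -\frac{3H^4}{8\pi^2} , \qquad
\langle\Psi\Box\Psi\rangle = 0 . \label{coinc}
\end{equation}
Any other choice amounts to adding a source of constant density to (\ref{Lag}).

\section{Explicit Exchange Potentials}

Here we compute the linear response without using (\ref{main}). We treat flat field spaces first, then add curvature at one loop, and end by comparing with the literature.

\subsection{Flat Field Space}

In Cartesian coordinates $\psi=\lambda\Psi$, Wick's theorem gives
\begin{equation}
\langle f(x)g(x')\rangle = e^{\frac12\lambda^2[W(x;x)\partial^2+W(x';x')\partial'^2+2W(x;x')\partial\cdot\partial']}f(\psi)g(\psi')\Bigl\vert_{\psi=\psi'=0} , \label{Wick}
\end{equation}
where the derivatives act on $\psi$ and $\psi'$. The exchange potential is the integral of a commutator along the worldline of the source,
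\begin{equation}
P = -\frac{iK}{\lambda^2}\int_0^t\! dt'\,\bigl\langle[f(x),g(x')]\bigr\rangle .
\end{equation}
Take $1/a\ll Hr\ll1$. The worldline leaves the past light cone of $x$ at $N'\simeq N_*$. The e-folding around this crossing contributes no logarithm from the integration, so it is subleading. Earlier we have $\Delta x^2\simeq-\eta'^2$, and therefore
\begin{equation}
\lambda^2\,{\rm Re}\,W(x;x') = 2s'+O(\lambda^2H^2) , \qquad {\rm Im}\,W(x;x') = -\frac{H^2}{8\pi} .
\end{equation}
At leading logarithm order the commutator brings down one factor of the imaginary part. The remaining exponent is $s'(\partial+\partial')^2+(s-s')\partial^2$, which gives
\begin{equation}
P = -\frac{KH}{4\pi}\int_0^{N_*}\!\!dN'\,Z(s,s') , \qquad
Z \equiv e^{s'\nabla^2}\Bigl[\nabla g\cdot\nabla\,e^{(s-s')\nabla^2}f\Bigr]_{\phi=0} . \label{PZ}
\end{equation}

We write $Z_\Phi$, $Z_A$ and $Z_B$ when $f=g$ is the corresponding coordinate. The mode function $u$ is the response of the field to an incoming plane wave. Its leading logarithms are $Z(s,0)$ times the late time limit $H/\sqrt{2k^3}$ of the tree order mode function. Substituting (\ref{free}) gives, at one loop,
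\begin{equation}
Z_\Phi = 1+\tfrac34s+\tfrac54s' , \qquad Z_A = 1-\tfrac14(s-s') , \qquad Z_B = 1+s' . \label{Zflat}
\end{equation}

\subsection{Curved Field Space}

At one loop the model (\ref{AB}) differs from the flat case only by the vertex $-\frac12b\lambda^2A^2(\partial B)^2$, with $b=(\nu-1)/4\nu$. We close one pair of its legs using (\ref{coinc}).

Closing the $A$ legs multiplies the $B$ kinetic term by $1+2bs$, which reduces the response to an impulse at $N'$ by the factor $1-2bs'$. Closing the $B$ legs gives $A$ an extra mass-squared $m^2=-3b\lambda^2H^4/8\pi^2$. This multiplies the tail of (\ref{Gret}) by $1-\frac{m^2}{3H^2}(N-N')=1+b(s-s')$. Combining these with (\ref{Zflat}) gives
\begin{equation}
Z_A = 1-\frac{s-s'}{4\nu}+O(\lambda^4) , \qquad Z_B = 1+\frac{\nu+1}{2\nu}\,s'+O(\lambda^4) . \label{Zcurved}
\end{equation}

\subsection{Comparison with Earlier Results}

Table~\ref{tab} compares the integrals of (\ref{Zflat}) with the results of \cite{MTW}, whose two field entries are repeated in \cite{WY,MTW2}. All three spatial logarithms differ.

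\begin{table}[ht]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c|}
\hline
Quantity & Ref.~\cite{MTW} & Equations (\ref{PZ}) and (\ref{Zflat}) \\
\hline\hline
$u_\Phi$ & $\ln(a)$ & $3\ln(a)$ \\
$u_A$ & $-\ln(a)$ & $-\ln(a)$ \\
$u_B$ & $0$ & $0$ \\
\hline
$P_\Phi$ & $\ln(a)$ & $3\ln(a)-\frac52\ln(Hr)$ \\
$P_A$ & $-\ln(a)+\ln(Hr)$ & $-\ln(a)-\frac12\ln(Hr)$ \\
$P_B$ & $-\ln(Hr)$ & $-2\ln(Hr)$ \\
\hline
\end{tabular}
\caption{\footnotesize Fractional 1-loop corrections in units of $\gamma\equiv\lambda^2H^2/32\pi^2$, with $\nu=1$.}
\label{tab}
\end{table}

One reason is that \cite{MTW} linearizes the effective field equation about zero field, whereas the response of $\langle\phi\rangle$ requires linearizing about the evolving background. For example, $\lambda\langle\Phi\rangle=-2\gamma N$ contributes a mass-squared $-\lambda\Box\langle\Phi\rangle=-6\gamma H^2$. This supplies the missing $2\ln(a)$ in $u_\Phi$.

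The background does not affect $P_A$ at this order, so we can check that entry against the equation derived in section 4.2.3 of \cite{MTW}. Three of its terms contribute. The local term containing $\ln(\mu a/H)$ gives $+\gamma\ln(Hr)P_0$, which is the logarithm attributed to the renormalization group. The last nonlocal term was discarded, but it gives
\begin{equation}
\frac{\lambda^2KH^4}{128\pi^3}\int\! d\eta'\,a'\,\theta(\Delta\eta-r)\ln\Bigl[\frac{H^2}{4}(\Delta\eta^2-r^2)\Bigr]
\longrightarrow \frac{\lambda^2KH^3}{128\pi^3}\int_0^{N_*}\!\!dN'\,(-2N') .
\end{equation}
This equals $-\gamma\ln(Hr)P_0$ and cancels the local term. Finally, the mass term multiplies the tail by $1-\gamma\ln(a/a')$. Keeping the $\ln(a')$ gives $-\gamma[\ln(a)+\frac12\ln(Hr)]P_0$, which is our entry.

\section{Large Logarithms at Every Order}

This section establishes the following precise form of (\ref{main}).

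\begin{quote}
{\it In the setting of section 2, for every $\ell\geq1$ and $N\geq1$, the coefficients of $\lambda^{2\ell}$ on the two sides of (\ref{main}) differ by at most a constant times $N^{\ell-1}$. The constant depends on the densities only through the bounds of section 2.1. In particular, it is independent of the positions of the particles.}
\end{quote}

We first describe a space of states, and write the exact evolution as a product of bounded maps on it, one for each e-folding. The classical part of these maps erases everything but a constant field. It follows that leading logarithms come only from repeating the 1-loop part, which we then compute. The last subsection deals with subleading logarithms.

\subsection{States}

A state $\omega$ is specified by the functions
\begin{equation}
\omega_m(x_1,\dots,x_m) = \omega\bigl(:\!\phi(x_1)\cdots\phi(x_m)\!:\bigr) .
\end{equation}
Following \cite{HR} we require them to be smooth and symmetric, and to solve the free field equation in each argument. We do not require positivity or normalization. Let $\mathcal{E}_q$ be the space of states with $\omega_m=0$ for $m>q$. It is a Fr\'echet space whose seminorms are suprema of derivatives on compact sets. We work with power series in $\lambda^2$ whose coefficients each lie in some $\mathcal{E}_q$. The initial state has this form, with leading coefficient $\omega^{(0)}=(1,0,0,\dots)$.

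A map $T$ of operators acts on states from the right, $(\omega T)(F)=\omega(TF)$. We call a family of maps $O(c_n)$ if, on each $\mathcal{E}_q$, every seminorm of the output is at most $c_n$ times a continuous seminorm of the input which is independent of $n$. These bounds multiply when a fixed number of maps are composed.

A state is {\it constant} if every $\omega_m$ is constant. Such a state evaluates a normal ordered operator on $\phi(x)=c$ and takes a finite combination of Taylor coefficients at $c=0$. Maps between constant states can therefore be regarded as operators on functions $f(c)$.

Smooth solutions extend smoothly through $\eta=0$. To see this, write the free equation as $\partial_0^2\psi-\frac2\eta\partial_0\psi=\partial_k\partial_k\psi$. Differentiating shows that $v=\eta^{-1}\partial_0\psi$ obeys the flat space wave equation. Hence $v$ extends to all $\eta$, depending continuously on its Cauchy data, and integrating $\partial_0\psi=\eta v$ extends $\psi$. The same applies to each argument of $\omega_m$.

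Now define a dilatation $D$ and a projector $\Pi$ onto constant states,
\begin{equation}
(\omega D)_m = \omega_m(x_1/e,\dots,x_m/e) , \qquad (\omega\Pi)_m = \omega_m(0,\dots,0) .
\end{equation}
They obey $D\Pi=\Pi D=\Pi$, and Taylor's theorem at $x^\mu=0$ gives
\begin{equation}
D^n = \Pi+O(e^{-n}) . \label{nohair}
\end{equation}

\subsection{Evolution by One E-folding}

Choose a smooth $\chi$, compactly supported in $(-1,1)$, with $\sum_j\chi(N-j)=1$. The switching function is $\sum_{j\geq0}\chi(N-j)$. Choose a smooth $\sigma(\vec{X})$ which is one for $|\vec{X}|\leq3/2H$ and zero for $|\vec{X}|\geq2/H$. The past of $O$ lies in $|\vec{X}|<1/H$, so property (c) lets us take the interaction to be the sum of
\begin{equation}
V_j = \int\! d^4x\,\chi(N-j)\,\sigma(\vec{X})\,\mathcal{L}_{\rm int} , \qquad j=0,1,2,\dots
\end{equation}
Put $S_j=S(V_0+\dots+V_j)$. Since $V_j$ is later than $V_0,\dots,V_{j-2}$, relation (\ref{causal}) implies
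\begin{equation}
S_j = Y_jS_{j-1} , \qquad Y_j \equiv S(V_j+V_{j-1})\,S(V_{j-1})^{-1} . \label{Y}
\end{equation}

Let $n$ be the integer with $n+1\leq N<n+2$. Only the $V_j$ with $j\leq n+3$ can affect $O$, and $O$ is later than $V_0,\dots,V_{n-1}$. Using (\ref{causal}) in (\ref{Heis}) gives
\begin{equation}
O_V = S_n^{-1}\,\widetilde{O}\,S_n , \qquad \widetilde{O} \equiv S(V_n)\,O_{V_n+\dots+V_{n+3}}\,S(V_n)^{-1} .
\end{equation}

Let $\tau$ be the automorphism $\phi(x)\mapsto\phi(x/e)$, which comes from an isometry. Define $\widehat{Y}_j=\tau^{-j}Y_j$ and $\widehat{O}=\tau^{-n}\widetilde{O}$, together with the maps
\begin{equation}
IF = S_0^{-1}FS_0 , \qquad T_jF = \tau\bigl(\widehat{Y}_j^{-1}F\,\widehat{Y}_j\bigr) .
\end{equation}
Relation (\ref{Y}) says that $S_j^{-1}(\tau^jF)S_j=S_{j-1}^{-1}(\tau^{j-1}T_jF)S_{j-1}$. Iterating gives the exact result
\begin{equation}
\langle f\rangle = \omega\,I\,T_1T_2\cdots T_n\,\widehat{O} . \label{exact}
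\end{equation}
We need three facts about the factors in (\ref{exact}).

\subsubsection{Expansion in $\lambda^2$}

Let $V$ be a finite sum of the $V_j$. The operator $F_z=S(zV)^{-1}FS(zV)$ obeys $\partial_zF_z=i[F_z,V_{zV}]$. By (d) the operator $V_{zV}$ begins at order $\lambda^{-2}$, while a commutator supplies a factor of $\lambda^2$. Hence $F_z$ contains no negative powers.

At order $\lambda^0$ the sources drop out, and the commutator becomes a Poisson bracket with the kinetic interaction, evaluated on the retarded classical solution. This functional is quadratic in $\partial_\mu\phi$, and a constant solves the classical equation for any cutoff function. Its first variation therefore vanishes on constants, and so does the bracket. Thus at order $\lambda^0$ conjugation by $S(V)$ leaves constant states unchanged. The same statements hold for the inverse conjugation.

From (\ref{W}) we have $W(x/e;x'/e)=W(x;x')+H^2/4\pi^2$. Hence $\tau$ acts as $D$, plus terms in which pairs of fields are replaced by $\lambda^2H^2\delta^{ij}/4\pi^2$. We conclude that
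\begin{equation}
T_j = C+\sum_{l\geq1}\lambda^{2l}\,T_j^{(l)} , \qquad \Pi C=\Pi , \qquad \Pi I^{(0)}=\Pi . \label{expand}
\end{equation}
The classical map $C$ does not involve the sources, so by (b) it is independent of $j$. Similarly, $\widehat{O}^{(0)}$ equals $f(c)$ on the constant field $c$.

Now give $\phi$ weight one and $\lambda^2$ weight two. Contractions preserve weight, and every vertex has weight at least one. Therefore $T_j^{(l)}$ maps $\mathcal{E}_q$ to $\mathcal{E}_{q+2l}$ and involves only finitely many vertices there. For the same reason
\begin{equation}
C = D+C' , \qquad C':\mathcal{E}_q\to\mathcal{E}_{q-1} . \label{triangle}
\end{equation}

\subsubsection{Smoothness}

We must check that these maps produce smooth functions. Expand $\omega(\widehat{Y}_j^{-1}:\!\phi(x_1)\cdots\phi(x_m)\!:\widehat{Y}_j)$ by Wick's theorem. Each argument of a kernel of $\widehat{Y}_j^{-1}$ is attached either to a smooth $\omega_{m'}$ or to the first slot of a $W$. Each argument of a kernel of $\widehat{Y}_j$ is attached to $\omega_{m'}$ or to the second slot of a $W$.

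The wave front set of $W$ consists of pairs of nonzero null covectors, the first always in one cone and the second in the other. So all the covectors arriving at either kernel lie in a single closed cone. By (a) the kernel can balance them only if they all vanish. Then the covectors at the other ends of those lines vanish too, which includes those at the $x_i$. H\"ormander's composition theorem \cite{Hor} now shows that the result is well defined and smooth. It solves the free equation in each $x_i$ because $W$ and $\omega_{m'}$ do. The same argument applies to $I$.

\subsubsection{Uniform Bounds}

By (b), $\widehat{Y}_j$ and $\widehat{O}$ are built from rescaled coefficient functions supported in one fixed compact set. By section 2.1, each derivative of these functions is bounded uniformly in $j$ and $N$.

On $\mathcal{E}_q$, the state $\omega T_j^{(l)}$ is a finite sum of terms multilinear in $\omega$ and the coefficient functions. Each term is continuous in each argument as a map into distributions. By the closed graph theorem it is also continuous as a map into smooth functions. Separately continuous multilinear maps of Fr\'echet spaces are jointly continuous. Hence
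\begin{equation}
T_j^{(l)}=O(1) , \qquad I^{(l)}=O(1) , \qquad \widehat{O}^{(l)}=O(1) , \label{bounded}
\end{equation}
uniformly in $j$, $N$ and the source positions. All dependence on the renormalization scale is contained in these bounded factors.

\subsection{Classical Relaxation}

Put $\overline\Pi=1-\Pi$. The relation $\Pi C=\Pi$ implies $C\overline\Pi=\overline\Pi C\overline\Pi$, so
\begin{equation}
C^n\overline\Pi = \bigl(D\overline\Pi+C'\overline\Pi\bigr)^n .
\end{equation}
On $\mathcal{E}_q$, relation (\ref{triangle}) allows at most $q$ factors of $C'$. There are $O(n^q)$ such terms, and each is $O(e^{-n})$ by (\ref{nohair}). The differences $C^{n+1}-C^n=C^n\overline\Pi(C-1)$ are therefore summable, and
\begin{equation}
C^n = \Pi_\infty+O(e^{-n/2}) . \label{relax}
\end{equation}
The limit obeys $\Pi_\infty\overline\Pi=0$ and $\Pi\,\Pi_\infty=\Pi$, so it is a projector onto constant states.

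\subsection{Counting Logarithms}

Insert (\ref{expand}) into (\ref{exact}) and collect the coefficient of $\lambda^{2\ell}$. A given term has quantum corrections at $k\leq\ell$ steps $j_1<\dots<j_k$, separated by powers of $C$. By (\ref{bounded}) and (\ref{relax}) the term is bounded, and there are $O(N^k)$ such terms. Only $k=\ell$ can reach order $N^\ell$. In that case every correction is $T^{(1)}$, while $\omega$, $I$ and $\widehat{O}$ are taken at order $\lambda^0$.

Next replace each of the $\ell+1$ factors $C^d$ by $\Pi_\infty$. The error in one factor is $O(e^{-d/2})$. This is summable over $d$ and leaves $\ell-1$ free sums. Hence
\begin{equation}
\langle f\rangle^{(\ell)} = \omega^{(0)}I^{(0)}\Pi_\infty\!\!\sum_{1\leq j_1<\dots<j_\ell\leq n}\!\!M_{j_1}\cdots M_{j_\ell}\,f+O(N^{\ell-1}) , \label{LL}
\end{equation}
where $M_j$ is the restriction of $T_j^{(1)}\Pi_\infty$ to constant states. This holds for any initial state of the kind described in section 4.1.

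\subsection{The Generator}

Apply (\ref{LL}) with $\ell=1$ and a constant initial state. It shows that $\lambda^2\sum_{j\leq n}M_jf(c)$ is, up to bounded terms, the order $\lambda^2$ part of $\langle f\rangle$ for an incoming field with mean $c$ and 2-point function $\lambda^2\delta^{ij}W$. We can compute that directly. Writing $\phi=c+\xi$, we have
\begin{equation}
\langle f\rangle = f(c)+\partial_if\,\langle\xi^i\rangle+\tfrac12\partial_i\partial_jf\,\langle\xi^i\xi^j\rangle+O(\lambda^4) . \label{oneloop}
\end{equation}
Causality allows us to drop the cutoff $\sigma$ here.

For $N\geq0$ the linearized field $\xi$ is free, with kinetic matrix $G_{ij}(c)/\lambda^2$. Smooth switching preserves the Hadamard form \cite{SV}, so its 2-point function is $\lambda^2[G^{ij}(c)W+w^{ij}]$, where $w^{ij}$ is a smooth solution in both arguments. By section 4.1, $w^{ij}$ and its co-moving derivatives are bounded within the observer's horizon. Using (\ref{coinc}) in the expectation value of (\ref{eom}) then gives, at order $\lambda^2$,
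\begin{align}
\langle\xi^i\xi^j\rangle &= \lambda^2\Bigl[\frac{H^2N}{4\pi^2}G^{ij}+O(1)\Bigr] , \label{xixi}\\
\Box\langle\xi^i\rangle &= \lambda^2\Bigl[\frac{3H^4}{8\pi^2}G^{jk}\Gamma^i_{jk}+\sum_\alpha\rho_\alpha\nabla^iU_\alpha+O(a^{-2})\Bigr] . \label{boxxi}
\end{align}
Counterterms containing derivatives of $\phi$ do not contribute to (\ref{boxxi}), because the background is constant. Counterterms containing $\rho_\alpha$ are of higher order. The renormalization of $f$ and the switching interval add only bounded terms to (\ref{oneloop}).

We solve $\Box\psi=J$ for bounded $J$ using (\ref{Gret}), with the measure $dN'd^3X'/H$. At fixed $N'$, the delta function term integrates to $O(a'/a)$. The tail is supported on a ball of physical radius $(1-a'/a)/H$, which differs from the horizon ball by a volume $O(a'/a)$. Both errors are integrable over $N'$, so
\begin{equation}
\psi = -\frac{H}{4\pi}\int_0^N\!\!dN'\int_{|\vec{X}'|<1/H}\!d^3X'\,J+O(1) .
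\end{equation}
Applying this to (\ref{boxxi}) gives
\begin{equation}
\langle\xi^i\rangle = -\frac{\lambda^2H^2}{8\pi^2}\int_0^N\!\!dN'\Bigl[G^{jk}\Gamma^i_{jk}+\frac{2\pi}{H}\nabla^iE(N',c)\Bigr]+\lambda^2O(1) . \label{xi}
\end{equation}
Since $\nabla^2=G^{jk}(\partial_j\partial_k-\Gamma^i_{jk}\partial_i)$, substituting (\ref{xixi}) and (\ref{xi}) in (\ref{oneloop}) shows that for every $n$
\begin{equation}
\sum_{j=1}^nM_j = \sum_{j=1}^nL_j+O(1) , \qquad L_j \equiv \frac1{\lambda^2}\int_{j-1}^j\!\!dN'\,L(N') . \label{match}
\end{equation}

Now replace the factors $M_j$ in (\ref{LL}) by $L_j$, one at a time. Both are bounded families of finite matrices on the constant states of any $\mathcal{E}_q$. By (\ref{match}) the sum of $M_j-L_j$ over any interval of $j$ is bounded, so each replacement costs $O(N^{\ell-1})$. The ordered sum of the $L_j$ differs from the ordered integral in (\ref{main}) only where two times share a unit interval, or where one exceeds $n$. These regions also have volume $O(N^{\ell-1})$. For the initial state of section 2.1, $\omega^{(0)}I^{(0)}\Pi_\infty$ is evaluation at $\phi=0$. This completes the derivation of (\ref{main}).

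Mode functions follow from the same argument. Shift the incoming field by a fixed smooth solution $\psi$. The first variation of the state begins with $(0,\psi,0,\dots)$. By (\ref{triangle}), and because every map preserves the unit operator, the classical maps only dilate this state. Hence evaluation at $\phi=0$ in (\ref{main}) is replaced by $\psi^i(0)\,\partial/\partial\phi^i$ at $\phi=0$.

\subsection{Subleading Logarithms}

For one particle at distance $r$ more can be said. Let $k=\lceil N_*\rceil+1$ and suppose $n>k$. During the steps $j\leq k$ the observer's horizon lies within physical distance $(1+e^3)/H$ of the particle. For these steps we center the dilatations on the particle and use a cutoff $\sigma$ which covers that distance. For $j>k$ the particle is outside the observer's past, so we delete it and center on the observer. Then (\ref{exact}) becomes
\begin{equation}
\langle f\rangle = \omega\,I\,(T_U)^k\,T_{k+1}\,(T_0)^{n-k-1}\,\widehat{O} . \label{twostage}
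\end{equation}
Here $T_U$ and $T_0$ are fixed maps, with and without the source, and $T_{k+1}$ includes a bounded translation. Sections 4.2--4.5 apply to these maps unchanged.

Let $T$ be either $T_U$ or $T_0$. By (\ref{relax}) its classical part has the resolvent
\begin{equation}
(z-C)^{-1} = \frac{\Pi_\infty}{z-1}+\sum_{n\geq0}z^{-n-1}\bigl(C^n-\Pi_\infty\bigr) , \qquad |z|>e^{-1/2} .
\end{equation}
Each order of $(z-T)^{-1}$ is a finite sum of products of this resolvent and the $T^{(l)}$, so its only singularity in this region is a pole at $z=1$. Shrinking the contour in $T^n=\oint\frac{dz}{2\pi i}z^n(z-T)^{-1}$ gives $T^n=T^n\mathcal{P}+O(e^{-n/3})$ at each order. Here $\mathcal{P}=\Pi_\infty+O(\lambda^2)$ is the residue of the resolvent, which is a projector commuting with $T$.

The map $\omega\mapsto\omega\mathcal{P}$ identifies constant states with the range of $\mathcal{P}$, because it does so at order $\lambda^0$. Under this identification $T=1+\lambda^2M+O(\lambda^4)$, which has a logarithm $\mathbb{L}$ as a power series. Since $M$ does not depend on $j$, relation (\ref{match}) implies $\mathbb{L}=L+O(\lambda^4)$. Substituting in (\ref{twostage}) gives
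\begin{equation}
\langle f\rangle = \mathbb{A}\,(Hr)^{-\mathbb{L}_U}\,\mathbb{B}\,(aHr)^{\mathbb{L}_0}\,\mathbb{C}f . \label{factor}
\end{equation}
At each order the error is a polynomial in $N$ times $(Hr)^{1/3}+(aHr)^{-1/3}$.

The factors $\mathbb{A}$, $\mathbb{B}$ and $\mathbb{C}$ are bounded at each order, and they absorb the fractional parts of $N_*$ and $N$. At order $\lambda^0$, $\mathbb{A}$ is evaluation at $\phi=0$ and $\mathbb{B}=\mathbb{C}=1$. Thus the terms with $q$ fewer logarithms than the maximum are fixed, at all orders, by the generators through order $\lambda^{2q+2}$ and the other factors through order $\lambda^{2q}$.

\section{Summing the Series}

We now evaluate (\ref{main}) for one particle, first at linear order in its charge and then in full. The energy (\ref{E}) equals $U(\phi)\,\theta(N_*-N')$ outside an interval of bounded length, so
\begin{equation}
\langle f\rangle \longrightarrow e^{s_*[\nabla^2-\frac{2\pi}{H}\nabla U\cdot\nabla]}\,e^{(s-s_*)\nabla^2}f\Bigl\vert_{\phi=0} . \label{one}
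\end{equation}
The profile of the particle has dropped out. For several particles there is one exponential for each interval between successive horizon exits.

\subsection{Linear Response}

The term of (\ref{one}) linear in $U=Kg/\lambda$ is exactly (\ref{PZ}). That formula therefore holds for every field space metric. By the end of section 4.5, so does the factor $Z(s,0)$ for the mode function at fixed $k/H$.

For the single field model $\nabla^2=\partial_\psi^2$ and $\partial_\psi\phi=(1+\psi)^{-1/2}$. For the two field models put $y=1+\lambda A/2\nu$. Then $\nabla^2B=0$, $|\nabla(\lambda B)|^2=y^{-2\nu}$ and
\begin{equation}
\nabla^2y^{-2q} = \frac{q}{\nu^2}\Bigl(q+\frac{1-\nu}{2}\Bigr)y^{-2q-2} . \label{power}
\end{equation}
Iterating these relations gives every leading logarithm. With $(q)_k=q(q+1)\cdots(q+k-1)$,
\begin{align}
Z_\Phi &= \sum_{j,k\geq0}\frac{(\frac12)_{2k}\,(2k+1)_{2j}}{k!\,j!}\,(s-s')^k\,s'^j , \\
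Z_A &= \sum_{j,k\geq0}\frac{(\frac12)_k\,(-\frac\nu2)_k\,(k)_j\,(k+\frac{1-\nu}2)_j}{k!\,j!\;\nu^{2k+2j}}\,(s-s')^k\,s'^j , \\
Z_B &= \sum_{j\geq0}\frac{(\nu)_j\,(\frac{\nu+1}2)_j}{j!\;\nu^{2j}}\,s'^j .
\end{align}
The first order terms agree with (\ref{Zflat}) and with the curved results (\ref{Zcurved}).

There is also a 2-loop check. With no source, (\ref{power}) gives
\begin{equation}
\lambda\langle A\rangle \longrightarrow \frac{s}{2}+\frac{2-\nu}{16\nu^2}\,s^2+\dots
\end{equation}
This matches the diagrammatic result for $\nu=1$ \cite{WY}, and the cancellation of eight diagrams found for $\nu=2$ \cite{LWY}.

For the original model, $\nu=1$, the exchange potential of $B$ is
\begin{equation}
P_B \longrightarrow \frac{KH}{4\pi}\ln(Hr)\sum_{j=0}^\infty\frac{j!}{j+1}\Bigl[-\frac{\lambda^2H^2}{8\pi^2}\ln(Hr)\Bigr]^j . \label{PB}
\end{equation}
The 1-loop beta function of this model vanishes, so the renormalization group prescription produces a power law \cite{WY,MTW2}. No anomalous dimension can make that agree with (\ref{PB}). The sum begins $1+\frac12s_*+\frac23s_*^2$, whereas a power with the same 1-loop term continues with $\frac18s_*^2$. Moreover, the coefficients in (\ref{PB}) grow factorially, owing to the singularity of the angle $B$ at $y=0$.

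The series can also converge. On the unit sphere $S^d$ let $f=g=\hat{n}$ be an embedding coordinate which vanishes at $\phi=0$. Then $\nabla^2\hat{n}=-d\,\hat{n}$ and $|\nabla\hat{n}|^2=1-\hat{n}^2$, while $\hat{n}^2-\frac1{d+1}$ has eigenvalue $-2(d+1)$. Equation (\ref{PZ}) gives
\begin{equation}
P \longrightarrow -\frac{2\pi K}{\lambda^2H}\,\frac{e^{-ds}}{d+1}\Bigl[e^{ds_*}-1+\frac{1-e^{-(d+2)s_*}}{d+2}\Bigr] .
\end{equation}
This reduces to (\ref{P0}) for small $s$ and remains bounded at all times and distances.

\subsection{Nonlinear Response}

Suppose that field space is compact, connected and without boundary. The exponentials in (\ref{one}) then exist as diffusion semigroups, and the leading logarithm series is their asymptotic expansion. We use them to define its sum.

The operator $\nabla^2-\frac{2\pi}{H}\nabla U\cdot\nabla$ is elliptic, and it is self-adjoint and nonpositive for the measure $\sqrt{G}\,e^{-2\pi U/H}d\phi$. Its spectrum is discrete and its only zero modes are constants. Taking $a\to\infty$ at fixed physical distance $R=ar\geq1/H$ sends $s_*\to\infty$ at fixed $s-s_*$. Hence
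\begin{equation}
\langle f\rangle \longrightarrow \frac{\int\! d\phi\,\sqrt{G}\,e^{-2\pi U/H}\,(HR)^{\frac{\lambda^2H^2}{8\pi^2}\nabla^2}f}{\int\! d\phi\,\sqrt{G}\,e^{-2\pi U/H}} . \label{Boltz}
\end{equation}
The field at the particle has a Boltzmann distribution at temperature $H/2\pi$. Each nonconstant harmonic of that distribution decays with its own power of $R$. For $S^2$ with $U=K\hat{n}/\lambda$ the result is
\begin{equation}
\langle\hat{n}\rangle \longrightarrow -\Bigl[\coth\Bigl(\frac{2\pi K}{\lambda H}\Bigr)-\frac{\lambda H}{2\pi K}\Bigr](HR)^{-\frac{\lambda^2H^2}{4\pi^2}} .
\end{equation}
Linear response therefore fails at late times once $K$ exceeds about $\lambda H/2\pi$.

Two features of the free theory are absent from (\ref{Boltz}). First, the potential (\ref{P0}) breaks the dilatation symmetry of the problem \cite{GMPW}, whereas (\ref{Boltz}) depends only on $R$. Second, the mass of the particle is a constant plus $U$, and setting $N_*=N$ in (\ref{one}) gives
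\begin{equation}
\frac{d\langle U\rangle}{dt} = \frac{\lambda^2H^2}{4\pi}\Bigl\langle\frac{H}{2\pi}\nabla^2U-\nabla U\cdot\nabla U\Bigr\rangle .
\end{equation}
For a linearly coupled free field this is $-K^2H^2/4\pi$, the steady loss found in \cite{BHP}. In the distribution (\ref{Boltz}) a partial integration shows that the two terms cancel, so the loss stops.

\section{Epilogue}

In nonlinear sigma models the temporal and spatial logarithms have a single origin. The field diffuses under the influence of a source for the $-\ln(Hr)$ e-foldings during which the source is inside the observer's horizon. It then diffuses freely for another $\ln(aHr)$ e-foldings. Equation (\ref{main}) expresses this at leading logarithm order for general sources, and (\ref{factor}) extends it to all logarithms for one particle. The Callan-Symanzik equation still governs the dependence on $\mu$. What fails is the replacement of $\ln(\mu)$ by $\ln(r)$, because ultraviolet finite terms contribute logarithms of the same order.

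Our results have definite limits. Section 4 holds order by order in perturbation theory, for sources of fixed physical size and prescribed motion on a fixed background. The late time limits of section 5.2 are properties of the summed leading logarithms, and we have not constructed the theory nonperturbatively. Nor have we computed the higher order terms of the generators in (\ref{factor}).

Sigma models were introduced into this subject as a guide to quantum gravity. Our derivation does not cover gravitons, but it suggests three checks on the corresponding computations:
\begin{itemize}
\item Agreement between a 1-loop logarithm and a counterterm should be tested against the finite nonlocal terms, which cancel that logarithm in $P_A$.
\item The effective field equations should be linearized about the quantum corrected background, which contributes to $u_\Phi$ at leading logarithm order.
\item The time at which a source leaves the horizon should be tracked separately from the time of observation, since different generators act before and after it.
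\end{itemize}

\end{document}
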